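\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumitem}

\newcommand{\AComega}{\mathsf{AC}_\omega}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Pow}{\mathscr{P}}
\newcommand{\Nbhd}{\boldsymbol{N}}
\newcommand{\Ll}{\mathrm{L}}
\newcommand{\Vv}{\mathrm{V}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\markdef}[1]{\textbf{#1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newenvironment{parts}{\begin{enumerate}[label={\upshape(\alph*)}]}{\end{enumerate}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{$\DC(A)$ without $\AComega(A)$, from one Cohen real}
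\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dependent Choice implies Countable Choice, but Andretta and Notaro have shown,
by an infinite iteration of symmetric extensions, that the implication may fail
when both axioms are restricted to a given set of reals. We give a short proof
of their theorem that uses no iteration. The model is an inner model of the
extension of $\Ll$ by a single Cohen real.
\end{abstract}
\maketitle

\section{Introduction}

The \markdef{Axiom of Countable Choice} for a set $X$ reads:
\begin{equation*}
\parbox[c]{0.75\textwidth}{If $\emptyset\neq X_n\subseteq X$ for all
$n\in\omega$, then $\prod_{n\in\omega}X_n\neq\emptyset$.}
\tag{$\AComega(X)$}
\end{equation*}
A relation $R\subseteq X^2$ is \markdef{total} if its domain is $X$. An
\markdef{$R$-chain} is a sequence $(x_n)_{n\in\omega}$ with
$x_n\mathrel{R}x_{n+1}$ for every $n$. The \markdef{Axiom of Dependent Choice}
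for a nonempty set $X$ reads:
\begin{equation*}
\parbox[c]{0.75\textwidth}{Every total $R\subseteq X^2$ admits an $R$-chain.}
\tag{$\DC(X)$}
\end{equation*}

In $\ZF$, if $\DC(X)$ holds for all $X$, then so does $\AComega(X)$. Andretta
and Notaro~\cite{AN} asked whether the implication holds one set at a time.
They proved that it does under $\AComega(\R)$, and that consistently it fails
for some $A\subseteq\R$ \cite[Theorems 2.8 and 4.1]{AN}. Our aim is a simpler
proof of the second result (Theorem~\ref{th:main}).

The proof in~\cite{AN}, the only earlier one known to us, starts from Cohen's
first model and its set $A$ of Cohen reals. It then iterates symmetric
extensions $\omega$ times, each step adding generic chains for the total
acyclic relations on $A$ present at that step. Most of the work goes into
checking that $A$ does not become separable, which is done by bounding the
Cantor--Bendixson rank of the closure in $A$ of each generic chain
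\cite[Proposition 4.6]{AN}.

Here no chains are forced. An elementary lemma (Section~\ref{sec:basic})
produces them from choice functions for families of disjoint basic open sets.
These choice functions can be read off the generic object of one countable
forcing (Section~\ref{sec:generic}), and their ranges are plainly discrete, so
there are no ranks to compute. The theorem is proved in Section~\ref{sec:main}.
Section~\ref{sec:compl}, which is not needed for the proof, recovers the
additional information on separable subsets obtained in~\cite{AN}.

No result of~\cite{AN} is used, but two ideas come from that paper. One is to
take for $A$ a non-separable dense set of Cohen reals. The other is that a
chain returning too close to one of its points gives rise to a cycle.
Lemma~\ref{lem:continuity} is modelled on the continuity lemma of Halpern and
L\'evy~\cite{HL} for Cohen's first model. Building a model over the reals of a
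directed family of intermediate extensions is also a classical device, see
e.g.~\cite{Truss}.

\subsection*{Notation}
Unexplained terminology is as in~\cite{Jech}. Both axioms above are invariant
under bijections, so we may take $\R$ to be the Cantor space ${}^\omega2$. Let
$T={}^{<\omega}2$, and let $\Nbhd_t=\{x\in\R\mid t\subset x\}$ for $t\in T$. An
\markdef{antichain} is a set of pairwise $\subseteq$-incomparable elements of
$T$. The pointwise image of $S$ under $f$ is $f[S]$.

\section{A basic construction}\label{sec:basic}

The next lemma, proved in $\ZF$, is our source of chains.

\begin{lemma}\label{lem:chains}
Let $\mathcal B$ be a countable family of nonempty subsets of $X$ such that
$X\in\mathcal B$ and any two members of $\mathcal B$ are nested or disjoint.
Suppose that every pairwise disjoint subfamily of $\mathcal B$ has a choice
function. If $R\subseteq X^2$ is total and is a union of rectangles $U\times W$
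with $U,W\in\mathcal B$, then there is an $R$-chain.
\end{lemma}

\begin{proof}
Fix an enumeration of $\mathcal B^2$ and let $W_0=X$. Given $W_n$, let
$(U_n,W_{n+1})$ be the first pair in $\mathcal B^2$ such that
\[
U_n\subseteq W_n\quad\text{and}\quad U_n\times W_{n+1}\subseteq R .
\]
There is such a pair: take $x\in W_n$, a $y$ with $x\mathrel{R}y$, and
$U,W\in\mathcal B$ with $(x,y)\in U\times W\subseteq R$, and consider
$(U\cap W_n,W)$. Thus $U_n\times U_{n+1}\subseteq R$ for all $n$.

If $U_n\cap U_m=\emptyset$ whenever $n<m$, then a choice function for the
$U_n$s gives an $R$-chain. Otherwise let $x\in U_n\cap U_m$ with $n<m$, and
pick $x_k\in U_k$ for $n\le k\le m$ so that $x_n=x_m=x$. Repeating
$x_n,\dots,x_{m-1}$ periodically gives an $R$-chain.
\end{proof}

\section{Generic extensions}\label{sec:generic}

Apart from the Forcing Theorem, we rely on two textbook facts
\cite[Chapters 13--15]{Jech}.
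\begin{itemize}
\item The Product Lemma: if $G\times H$ is generic over $M$ for a product of
two forcing notions, then $G$ is generic over $M$ and $H$ is generic over
$M[G]$.
\item If $Z$ is a transitive set, then $\Ll(Z)$ is an inner model of $\ZF$
containing $Z$. Each of its elements is definable in $\Vv$ from $Z$, finitely
many ordinals, and finitely many elements of $Z$.
\end{itemize}

\subsection{Cohen reals with prescribed stems}
Let $I=T\times\omega$. The \markdef{stem} of $i=(t,n)\in I$ is $\sigma(i)=t$.
We add, for each $i\in I$, a Cohen real that begins with $\sigma(i)$. For
$J\subseteq I$ let
\[
\PP_J=\{p\mid p\colon F\to T\text{ for a finite }F\subseteq J,\text{ and }
p(i)\supseteq\sigma(i)\text{ for all }i\in F\},
\]
where $p\le q$ if $p(i)$ is defined and extends $q(i)$ for every $i\in\dom q$.
A function $b\colon I\to\R$ \markdef{obeys} $p$ if $p(i)\subset b(i)$ for all
$i\in\dom p$. It is \markdef{$\PP_J$-generic over $M$} if the conditions of
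$\PP_J$ that it obeys form an $M$-generic filter.

From now on $a$ is $\PP_I$-generic over $\Ll$, we work in $\Ll[a]$, and
\[
A=\ran a .
\]
As $\PP_I$ is countable and atomless, $\Ll[a]$ is an extension of $\Ll$ by one
Cohen real. By genericity $a$ is injective, $a(t,n)\in\Nbhd_t$ for all
$(t,n)\in I$, and
\begin{equation}\label{eq:spare}
\text{for each $t\in T$ there are infinitely many $n$ with }
a(\emptyset,n)\in\Nbhd_t .
\end{equation}
In particular $A$ is dense in $\R$.

A partial function $f$ from $I$ to $\R$ is coded by
$\{(i,f(i)\res k)\mid i\in\dom f,\ k\in\omega\}$, a subset of $\Vv_\omega$. We
write $\Ll[f]$ for the class of sets constructible from this code. It is the
least inner model containing $f$, and it satisfies $\ZFC$. For $J\subseteq I$
put
\[
M_J=\Ll[a\res J],
\]
and note that $J\in M_J$.

\section{The main result}\label{sec:main}

\begin{theorem}[Andretta--Notaro]\label{th:main}
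If $\ZF$ is consistent, then so is
\[
\ZF+\exists A\subseteq\R\,\bigl(\DC(A)\wedge\neg\AComega(A)\bigr).
\]
\end{theorem}

\subsection{Outline of the proof}
Our model contains $A$ and those parts of $a$ that can be uncovered in finitely
many rounds. In each round one uncovers $a$ along an antichain, which may
depend on what has been seen so far. The uncovered points form a finite union
of discrete sets, and the other points are still generic over them
(Lemma~\ref{lem:supports}). By permuting the latter we see that the model can
only tell them apart by open sets (Lemma~\ref{lem:continuity}). Hence countable
subsets of $A$ are nowhere dense, and $\AComega(A)$ fails. For the same reason
irreflexive relations on $A$ are unions of rectangles, and one more round
supplies the choice function required by Lemma~\ref{lem:chains}.

\subsection{Supports and variants}

\begin{definition}\label{def:support}
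Let $b\colon I\to\R$. The \markdef{$b$-supports} are the subsets of $I$
generated by the following rules:
\begin{itemize}
\item $\emptyset$ is a $b$-support;
\item if $S$ is a $b$-support, $D\in\Ll[b\res S]$ is an antichain, and
$n\in\omega$, then $S\cup(D\times\{n\})$ is a $b$-support.
\end{itemize}
We let
\[
X_b=\bigcup\{\Pow(\Vv_\omega)\cap\Ll[b\res S]\mid S\text{ is a $b$-support}\}.
\]
A \markdef{support} is an $a$-support.
\end{definition}

Singletons are antichains, so every finite subset of $I$ is a support.

\begin{lemma}\label{lem:supports}
Let $S$ be a support.
\begin{parts}
\item\label{s:small} $S\subseteq T\times m$ for some $m\in\omega$, and $a[S]$
is a finite union of discrete sets, hence nowhere dense.
\item\label{s:mono} If $S\subseteq J\subseteq I$, then $M_S\subseteq M_J$.
\item\label{s:union} If $S'$ is a support, then so is $S'\cup S$.
\item\label{s:generic} $a$ is $\PP_{I\setminus S}$-generic over $M_S$.
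\end{parts}
\end{lemma}

\begin{proof}
All four statements are clear for $S=\emptyset$. Assume them for $S$, and let
$S^+=S\cup E$, where $E=D\times\{n\}$ and $D\in M_S$ is an antichain.

\ref{s:small} The points $a(t,n)$ with $t\in D$ lie in the pairwise disjoint
open sets $\Nbhd_t$, so $a[E]$ is discrete. A discrete subset of $\R$ is
nowhere dense, as $\R$ has no isolated points. The existence of $m$ is
immediate.

\ref{s:mono} If $S^+\subseteq J$, then $S^+\in M_S\subseteq M_J$, and so
$a\res S^+\in M_J$.

\ref{s:union} The set $S'\cup S$ is a support and
$D\in M_S\subseteq M_{S'\cup S}$, so $S'\cup S\cup E$ is a support.

\ref{s:generic} In $M_S$ we have
$\PP_{I\setminus S}\cong\PP_{E\setminus S}\times\PP_{I\setminus S^+}$. By the
Product Lemma $a$ is $\PP_{I\setminus S^+}$-generic over
$M_S[a\res(E\setminus S)]$, and this model includes $M_{S^+}$.
\end{proof}

A \markdef{variant} of $a$ is a function $b=a\circ\pi$, where $\pi$ is a
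permutation of $I$ moving finitely many indices, such that
$b(i)\supset\sigma(i)$ for all $i\in I$. Clearly $\ran b=A$ and
$\Ll[b]=\Ll[a]$.

\begin{lemma}\label{lem:variants}
Let $b$ be a variant of $a$.
\begin{parts}
\item\label{v:generic} If $S$ is a support and $b\res S=a\res S$, then $b$ is
$\PP_{I\setminus S}$-generic over $M_S$.
\item\label{v:invariant} $X_b=X_a$.
\end{parts}
\end{lemma}

\begin{proof}
Let $b=a\circ\pi$, and let $F$ be the finite set of indices moved by $\pi$.

\ref{v:generic} As $a$ is injective, $F\cap S=\emptyset$. Let $k$ exceed the
lengths of the stems of the indices in $F$, and let $q(i)=a(i)\res k$ for
$i\in F$. Both $q$ and $q\circ\pi$ belong to $\PP_{I\setminus S}$, and
$p\mapsto p\circ\pi$ is an isomorphism in $M_S$ from the conditions below $q$
onto the conditions below $q\circ\pi$. Now $a$ obeys $q$, and $a$ obeys $p$ if
and only if $b$ obeys $p\circ\pi$. So the claim follows from
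Lemma~\ref{lem:supports}\ref{s:generic}.

\ref{v:invariant} By part~\ref{v:generic} with $S=\emptyset$, the function $b$
is $\PP_I$-generic over $\Ll$. Hence the roles of $a$ and $b$ are symmetric,
and it is enough to prove $X_b\subseteq X_a$. For every $b$-support $S$ we have
\[
\Ll[b\res S]\subseteq\Ll[b\res(S\cup F)]=M_{S\cup F},
\]
by Lemma~\ref{lem:supports}\ref{s:mono} applied to $b$, and because $\pi$
permutes $S\cup F$. So any antichain that Definition~\ref{def:support} allows
for $b$ at $S$ is allowed for $a$ at $S\cup F$. Since $F$ is an $a$-support, it
follows by induction on $S$ that $S\cup F$ is an $a$-support. The displayed
inclusion now gives $X_b\subseteq X_a$.
\end{proof}

Outside a support, finitely many values of a variant can be prescribed freely.

\begin{lemma}\label{lem:rearrange}
Let $S$ be a support, let $F\subseteq I\setminus S$ be finite, and let
$e\colon F\to A\setminus a[S]$ be injective, with $e(i)\supset\sigma(i)$ for
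all $i\in F$. Then some variant of $a$ extends $(a\res S)\cup e$.
\end{lemma}

\begin{proof}
We argue by induction on $|F|$. If $F=\emptyset$, take $a$ itself. Otherwise
fix $i\in F$, let $b$ be a variant that works for $F\setminus\{i\}$, and let
$j$ be the index with $b(j)=e(i)$. If $j=i$ we are done. If not, then
$j\notin S\cup F$ by the assumptions on $e$. By~\eqref{eq:spare} and
Lemma~\ref{lem:supports}\ref{s:small} there is $k\notin S\cup F\cup\{j\}$ with
$\sigma(k)=\emptyset$ and $b(k)=a(k)\supset\sigma(j)$. Let
\[
b'(i)=b(j),\qquad b'(j)=b(k),\qquad b'(k)=b(i),
\]
and let $b'$ agree with $b$ elsewhere. Each of the three new values extends the
stem of its index, so $b'$ is the required variant.
\end{proof}

\subsection{The model}
Both $\Vv_\omega$ and $A$ are subsets of $X_a$, so $X_a\cup\{A\}$ is
transitive. Let
\[
\mathcal N=\Ll(X_a\cup\{A\}).
\]
This is a model of $\ZF$. It contains $A$, and it contains $a\res S$ for every
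support $S$, because the code of $a\res S$ is in $X_a$.

Any $Y\in\mathcal N$ is definable in $\Ll[a]$ from $X_a$, $A$, and a finite
tuple $z$ of ordinals and elements of $X_a$. By
Lemma~\ref{lem:supports}\ref{s:mono} and~\ref{s:union}, $z\in M_S$ for some
support $S$. By Lemma~\ref{lem:variants}\ref{v:invariant} we may replace $X_a$
and $A$ in the definition by $X_b$ and $\ran b$, for any variant $b$. Thus
there is a formula $\varphi$ such that
\begin{equation}\label{eq:def}
Y=\{y\mid\Ll[a]\vDash\varphi(y,z,b)\}\quad\text{for every variant $b$ of $a$.}
\end{equation}
We say that $Y$ \markdef{has support $S$} if \eqref{eq:def} holds for some
$\varphi$ and some $z\in M_S$. We have just seen that every element of
$\mathcal N$ has a support.

The \markdef{$S$-cells} are the singletons $\{x\}$ with $x\in a[S]$, and the
sets $A\cap\Nbhd_t$ with $t\in T$.

\begin{lemma}[Continuity Lemma]\label{lem:continuity}
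Suppose $Y$ has support $S$.
\begin{parts}
\item\label{c:reals} If $Y\subseteq T$, then $Y\in M_S$.
\item\label{c:cells} If $Y\subseteq A^m$ and $(x_1,\dots,x_m)\in Y$ has
distinct entries, then there are $S$-cells $U_1,\dots,U_m$ with
$(x_1,\dots,x_m)\in U_1\times\dots\times U_m\subseteq Y$.
\end{parts}
\end{lemma}

\begin{proof}
Fix $\varphi$ and $z\in M_S$ as in~\eqref{eq:def}. We force with
$\PP_{I\setminus S}$ over $M_S$, and let $\dot a$ name the union of $a\res S$
with the generic function on $I\setminus S$. Call $p$ \markdef{separated} if
the sets $\Nbhd_{p(i)}$, for $i\in\dom p$, are disjoint from one another and
from $a[S]$. The set of separated conditions belongs to $M_S$, and it is dense
because $a[S]$ is nowhere dense. So, by
Lemma~\ref{lem:supports}\ref{s:generic}, every true statement about $a$ with
parameters in $M_S$ is forced by a separated condition that $a$ obeys.

Conversely, suppose that $p$ is separated and that $e(i)\in A\cap\Nbhd_{p(i)}$
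for each $i\in\dom p$. Lemma~\ref{lem:rearrange} gives a variant $b_e$
extending $(a\res S)\cup e$. It obeys $p$, it is generic over $M_S$ by
Lemma~\ref{lem:variants}\ref{v:generic}, and $M_S[b_e]=\Ll[a]$. Therefore
\begin{equation}\label{eq:transfer}
\text{whatever $p$ forces about $\dot a$ is true of $b_e$ in $\Ll[a]$.}
\end{equation}
Every separated $p$ admits such an $e$, as $A$ is dense.

\ref{c:reals} By the above and~\eqref{eq:def}, $Y$ is the set of all $t\in T$
such that some separated condition forces $\varphi(\check t,\check z,\dot a)$.
This set belongs to $M_S$.

\ref{c:cells} Write $x_l=a(i_l)$, so that the $i_l$s are distinct. Take a
separated $p$, obeyed by $a$, whose domain contains every $i_l\notin S$, and
such that
\[
p\Vdash\varphi\bigl((\dot a(i_1),\dots,\dot a(i_m)),\check z,\dot a\bigr).
\]
Let $U_l=\{x_l\}$ if $i_l\in S$, and $U_l=A\cap\Nbhd_{p(i_l)}$ otherwise. In
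both cases $x_l\in U_l$. Given $(y_1,\dots,y_m)\in U_1\times\dots\times U_m$,
choose $e$ as above with $e(i_l)=y_l$ whenever $i_l\notin S$. Then
$b_e(i_l)=y_l$ for all $l$. By~\eqref{eq:transfer} we have
$\varphi((y_1,\dots,y_m),z,b_e)$, so $(y_1,\dots,y_m)\in Y$ by~\eqref{eq:def}.
\end{proof}

\begin{proposition}\label{prop:notAC}
If $f\colon\omega\to A$ is in $\mathcal N$, then $\ran f\subseteq a[S]$ for
some support $S$. Consequently $\mathcal N\vDash\neg\AComega(A)$.
\end{proposition}

\begin{proof}
Let $f$ have support $S$. For each $n$ the set $\{f(n)\}$ has support $S$ too,
so it is an $S$-cell by Lemma~\ref{lem:continuity}\ref{c:cells} with $m=1$. The
sets $A\cap\Nbhd_t$ are infinite, hence $f(n)\in a[S]$.

In particular $\ran f$ is nowhere dense. A choice function for the countable
family $\{A\cap\Nbhd_t\mid t\in T\}$ has dense range, so there is none in
$\mathcal N$.
\end{proof}

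\begin{proposition}\label{prop:DC}
$\mathcal N\vDash\DC(A)$.
\end{proposition}

\begin{proof}
Let $R\in\mathcal N$ be a total relation on $A$, with support $S$. If
$x\mathrel{R}x$ for some $x$, there is a constant chain, so assume that $R$ is
irreflexive. We apply Lemma~\ref{lem:chains} inside $\mathcal N$ to the family
$\mathcal B$ of $S$-cells. Since $a\res S\in\mathcal N$, this family belongs to
$\mathcal N$ and is countable there. It contains $A$, and its members are
nonempty and pairwise nested or disjoint. By
Lemma~\ref{lem:continuity}\ref{c:cells} with $m=2$, the relation $R$ is a union
of rectangles with sides in $\mathcal B$.

It remains to find a choice function in $\mathcal N$ for a given pairwise
disjoint $\mathcal U\subseteq\mathcal B$ with $\mathcal U\in\mathcal N$. As $A$
is dense,
\[
D=\{t\in T\mid A\cap\Nbhd_t\in\mathcal U\}\in\mathcal N
\]
is an antichain. By Lemma~\ref{lem:continuity}\ref{c:reals}, $D\in M_{S'}$ for
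some support $S'$. Then $S'\cup(D\times\{0\})$ is a support, so
$\langle a(t,0)\mid t\in D\rangle\in\mathcal N$. This picks a point in
$A\cap\Nbhd_t$ for each $t\in D$, and the other members of $\mathcal U$ are
singletons.
\end{proof}

If $\ZF$ is consistent, then so is $\ZFC$ together with the statement that the
universe is a $\PP_I$-generic extension of $\Ll$. Hence
Propositions~\ref{prop:notAC} and~\ref{prop:DC} prove Theorem~\ref{th:main}.

\section{A complementary result}\label{sec:compl}

Let $Y^{(n)}$ be the $n$th Cantor--Bendixson derivative of the space $Y$. The
property established in \cite[Theorem 4.7]{AN} for the iterated model holds in
$\mathcal N$ as well.

\begin{proposition}
In $\mathcal N$, if $Y\subseteq A$ is separable, then $Y^{(n)}=\emptyset$ for
some $n\in\omega$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:notAC}, $Y$ is included in the closure of $a[S]$ for
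some support $S$. For each $i\notin S$, the function $a$ obeys a separated
condition with $i$ in its domain, so $a[S]$ is closed in $A$. Hence
$Y\subseteq a[S]$, and $Y$ is a finite union of discrete sets.

We check by induction that $Y^{(n)}=\emptyset$ whenever $Y\subseteq\R$ is a
union of $n$ discrete sets. The case $n=0$ is trivial. If $n>0$, each $x\in Y$
has an open neighborhood $U$ such that $(U\cap Y)\setminus\{x\}$ is a union of
$n-1$ discrete sets. This set is open in $Y$, so by the induction hypothesis it
misses $Y^{(n-1)}$. Therefore $x\notin Y^{(n)}$.
\end{proof}

Our construction does not address the definability problem raised at the end
of~\cite{AN}.

\begin{question}[Andretta--Notaro]
Can a witness $A$ to Theorem~\ref{th:main} be $\varPi^1_2$?
\end{question}

\end{document}
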